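\documentclass[11pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Nz}{\mathbb{N}_0}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\og}{\overline{\gamma}}
\newcommand{\HC}{\mathcal{H}_{\geq 1}}
\newcommand{\udimm}{\overline{\dim}_{\mathrm M}\,}
\newcommand{\ldimm}{\underline{\dim}_{\mathrm M}\,}
\newcommand{\udimh}{\overline{\dim}_{\mathrm H}\,}
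\newcommand{\ldimh}{\underline{\dim}_{\mathrm H}\,}
\newcommand{\dimh}{\dim_{\mathrm H}}

\title{\bfseries An elementary proof of the transversality\\ of fractal sets in the integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Glasscock, Moreira, and Richter proved that a $\times r$-invariant and a $\times s$-invariant set of integers have small intersection and large sumset whenever $\log r/\log s$ is irrational. Their proof rests on Shmerkin's theorem on $L^q$ dimensions. We give a short, self-contained proof of both assertions, with all of their uniformity. It takes place in the integers and uses only H\"older's inequality, an average over slopes, and the equidistribution of an irrational rotation. The key is to construct, by induction on $q$, one measure of small total mass that gives mass at least $|T|^q$ to every subset $T$ of the product set lying in a narrow strip. The Shmerkin--Wu theorem on the real line follows as a corollary.
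\end{abstract}

{\small\tableofcontents}

\section{Introduction}

An integer whose digits are constrained in one base is expected to look unremarkable in any unrelated base. For individual integers this is very hard to establish: it is still not known, as Erd\H{o}s \cite{Erd} asked, whether every large power of $2$ has a ternary digit equal to $2$. Counting statements are more accessible. Burrell and Yu \cite{BY} showed that only $N^{o(1)}$ integers below $N$ are written with the digits $0$ and $1$ in both base $4$ and base $5$. Glasscock, Moreira, and Richter \cite{GMR} proved a general transversality theorem, which controls the intersection and the sumset of any two sets of integers that are invariant in multiplicatively independent bases. This paper gives an elementary proof of their theorem.

\subsection{Preview of the argument}

Let $A$ be the set of non-negative integers whose base-$r$ digits all lie in a set $\mathcal D_r$, and define $B$ similarly from a set $\mathcal D_s$ of base-$s$ digits. Suppose that $\log r/\log s$ is irrational. The set $E_N=(A\times B)\cap[0,N)^2$ has about $N^d$ points, where $d=\log_r|\mathcal D_r|+\log_s|\mathcal D_s|$. Intersections and sumsets are both governed by the number of these points in a strip of bounded width. On average over the slope, the strip through a given point holds at most about $N^{\og}$ of them, where $\og=\max(0,d-1)$. We must prove this bound for \emph{every} strip whose slope stays away from $0$ and $\infty$.

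To do so, we look for a measure $\mu$ on $E_N$, not depending on the slope, such that
\[
|T|^q\leq\mu(T)\qquad\text{whenever $T\subseteq E_N$ lies in such a strip.}
\]
For $q=1$ the counting measure works, and its mass is about $N^d$. We show that passing from $q$ to $q+1$ multiplies the required mass by only about $N^{\og}$. Hence $|T|^q\leq N^{d+(q-1)\og+o(1)}$ for every $q$, and it remains to take $q$ large.

The inductive step uses two scales. At a fixed scale $R$, the measure for $q$ turns the average over slopes just mentioned into an average bound for a higher moment. The measure for $q+1$, at an arbitrary scale $N$, is then a finite sum of product measures over blocks of digits of scale $R$. The slopes seen by successive blocks equidistribute, so an average bound is enough to control its mass.

\subsection{History and context}

Furstenberg conjectured that closed sets $X,Y\subseteq[0,1]$, invariant under multiplication modulo $1$ by multiplicatively independent integers $r$ and $s$, satisfy
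\[
\dimh(X\cap Y)\leq\max(0,\dimh X+\dimh Y-1),\qquad \dimh(X+Y)=\min(1,\dimh X+\dimh Y);
\]
see \cite{Fur70} for the first statement. Hochman and Shmerkin \cite{HS} proved the second, and a combinatorial proof of it appears in \cite{GMR2}. The first was proved independently by Shmerkin \cite{Shm}, through an inverse theorem for $L^q$ norms of convolutions, and by Wu \cite{Wu}, through CP-distributions and Sinai's factor theorem. Yu \cite{Yu} also used Sinai's theorem, to obtain uniform counting bounds when $\dimh X+\dimh Y<1$.

The simplest earlier proof of the intersection bound that we know is Austin's \cite{Aus}; see also the recent account in \cite[Section 1.1]{SU}. It starts from an ergodic measure supplied by the main technical theorem of \cite{Fur70}. It then applies the Shannon--McMillan--Breiman theorem, in its absolute and relative forms, and a generalization of Marstrand's slicing theorem. Its conclusion concerns the Hausdorff dimension of a single slice, whereas the integer problem calls for a uniform count at finite scales. In \cite{GMR}, that count is extracted from \cite[Theorem 1.11]{Shm} and carried over to the integers by means of subshifts, measures of maximal entropy, and Hausdorff limits.

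Our proof uses none of these tools, but it borrows several ideas.
\begin{itemize}
\item The observation that a change of scale acts on slopes as an irrational rotation is Furstenberg's \cite{Fur70}. Peres and Shmerkin \cite{PSh} combined it with an average over slopes. Lemma~\ref{lem:average} is the usual computation from Kaufman's proof \cite{Kau} of Marstrand's projection theorem.
\item The step from $q=1$ to $q=2$ is in essence the argument of Nazarov, Peres, and Shmerkin \cite{NPS} for correlation dimension, which was developed for exponents $1<q\leq2$ in \cite{GSSY}. The use of H\"older's inequality across scales goes back at least to \cite{PSo}. Bounding slices by sending $q$ to infinity is taken from \cite{Shm}.
\item Austin \cite{Aus}, building on \cite{Wu}, counts pairs of points according to their slope and exploits the fact that conditioning on the rotation does not lower entropy. Our argument grew out of a finite version of this idea. What remains of it is that the set of slopes $\Gamma$ in \eqref{eq:mu} does not grow with $N$.
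\item The deduction of sumset bounds from bounds on fibers is standard; compare \cite{Shm,GMR}.
\end{itemize}
The ingredient we believe to be new is the slope-independent measure of Proposition~\ref{prop:main}. It allows the second moment argument to be repeated for all higher moments.

\subsection{Main results}

Write $\N=\{1,2,\dots\}$ and $\Nz=\N\cup\{0\}$. The next two definitions are those of \cite{GMR}.

\begin{definition}
Let $r\geq2$ be an integer. A set $A\subseteq\Nz$ is \emph{$\times r$-invariant} if it is closed under the two operations of deleting the last digit and deleting the leading digit in base $r$.
\end{definition}

We give $\R^m$ the $\ell^1$ norm. For $F\subseteq\Z^m$ and real $N\geq1$, put $F_N=F\cap[0,N)^m$. The \emph{discrete Hausdorff content} $\HC^\gamma(F)$ is the infimum of $\sum_i\delta_i^\gamma$ over all covers of $F$ by open balls of diameters $\delta_i\geq1$.

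\begin{definition}\label{def:dim}
The \emph{lower mass dimension} and \emph{lower discrete Hausdorff dimension} of $F$ are
\begin{align*}
\ldimm F&=\sup\Big\{\gamma\geq0:\ \liminf_{N\to\infty}N^{-\gamma}|F_N|>0\Big\},\\
\ldimh F&=\sup\Big\{\gamma\geq0:\ \liminf_{N\to\infty}N^{-\gamma}\HC^\gamma(F_N)>0\Big\},
\end{align*}
where $\sup\emptyset=0$. Using $\limsup$ instead gives the upper dimensions $\udimm F$ and $\udimh F$.
\end{definition}

\emph{For the rest of the paper, $r,s\geq2$ are integers with $\log r/\log s$ irrational, $A$ is a non-empty $\times r$-invariant set, and $B$ is a non-empty $\times s$-invariant set.} The four dimensions agree on such sets (Corollary~\ref{cor:dim}), and we put
\[
E=A\times B,\qquad d=\dim A+\dim B,\qquad \og=\max(0,d-1).
\]
Constants implied by $\ll$ may always depend on $r,s,A,B$. Further dependence is shown by subscripts. The floor of a set is taken elementwise.

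\begin{definition}
Let $\Pi_t(x,y)=x+ty$, and let $K\geq1$. A set $T\subseteq\Z^2$ is \emph{$K$-thin} if there is a real number $t$ with $1/K\leq|t|\leq K$ such that $|\Pi_t(z-z')|\leq K$ for all $z,z'\in T$.
\end{definition}

Everything will follow from the next estimate, an integer form of the uniform slicing bound of \cite{Shm}.

\begin{maintheorem}\label{thm:thin}
Let $K\geq1$, $\eps>0$, and $N\geq1$. Every $K$-thin set $T\subseteq E_N$ satisfies $|T|\ll_{K,\eps}N^{\og+\eps}$.
\end{maintheorem}

The two halves of the transversality theorem are Theorems B and C of \cite{GMR}. We keep those letters, and we state the results in the stronger, uniform versions of \cite[Theorems 4.3 and 4.6, Corollary 4.7]{GMR}.

\begin{maintheorem}\label{thm:int}
Let $I\subseteq\R\setminus\{0\}$ be compact and let $\eps>0$. If $N$ is large enough, then
\begin{equation}\label{eq:int}
\big|\lfloor\lambda A_N+\tau\rfloor\cap\lfloor\eta B_N+\sigma\rfloor\big|\leq N^{\og+\eps}
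\qquad\text{for all }\lambda,\eta\in I\text{ and }\sigma,\tau\in\R.
\end{equation}
Consequently, $\udimm\big(\lfloor\lambda A+\tau\rfloor\cap\lfloor\eta B+\sigma\rfloor\big)\leq\og$ for all real $\lambda,\eta,\sigma,\tau$.
\end{maintheorem}

\begin{maintheorem}\label{thm:sum}
Let $I\subseteq\R\setminus\{0\}$ be compact, $\eps>0$, and $\gamma\geq0$. If $N$ is large enough, then for all $\lambda,\eta\in I$, $A'\subseteq A_N$, and $B'\subseteq B_N$,
\begin{align}
\big|\lfloor\lambda A'+\eta B'\rfloor\big|&\geq N^{-\og-\eps}\,|A'\times B'|,\label{eq:card}\\
\HC^\gamma\big(\lfloor\lambda A'+\eta B'\rfloor\big)&\gg_{I,\gamma,\eps}N^{-\og-\eps}\,\HC^{\gamma+\og+\eps}(A'\times B').\label{eq:content}
\end{align}
Moreover, let $\dim$ be any of the four dimensions and let $\lambda,\eta>0$. For all $A'\subseteq A$ and $B'\subseteq B$,
\begin{equation}\label{eq:dims}
\dim(A'\times B')-\og\ \leq\ \dim\lfloor\lambda A'+\eta B'\rfloor\ \leq\ \min\big(1,\dim(A'\times B')\big).
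\end{equation}
Thus $\dim\lfloor\lambda A+\eta B\rfloor=\min(1,\dim(A\times B))$, and if $d\leq1$, then $\dim\lfloor\lambda A'+\eta B'\rfloor=\dim(A'\times B')$.
\end{maintheorem}

The paper \cite{GMR} also contains a result on containment between invariant sets and a result on iterated sumsets in a single base (Theorems A and D there). They do not depend on the transversality theorem, and we do not reprove them.

\subsection{Overview of the paper}

Section~\ref{sec:reg} proves the basic facts about the dimension of an invariant set. Section~\ref{sec:core} is the heart of the paper and proves Theorem~\ref{thm:thin}. Section~\ref{sec:trans} deduces Theorems~\ref{thm:int} and~\ref{thm:sum}, and then the Shmerkin--Wu theorem. Section~\ref{sec:open} poses two questions.

Apart from standard inequalities, the proofs of Theorems~\ref{thm:thin}--\ref{thm:sum} quote only the equidistribution theorem \cite{Weyl}: \emph{if $\theta$ is irrational and $g$ is a step function on $[0,1)$, then}
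\begin{equation}\label{eq:weyl}
\lim_{n\to\infty}\frac1n\sum_{j=0}^{n-1}g(\{j\theta\})=\int_0^1g(x)\,dx,
\end{equation}
where $\{\cdot\}$ denotes the fractional part.

\section{Dimension regularity of invariant sets}\label{sec:reg}

Deleting digits repeatedly shows that
\begin{equation}\label{eq:inv}
\lfloor a/r^k\rfloor\in A\quad\text{and}\quad a\bmod r^k\in A\qquad\text{for all }a\in A,\ k\in\Nz.
\end{equation}
This and the next lemma apply equally to $B$, with $s$ in place of $r$.

\begin{lemma}\label{lem:reg}
Let $\alpha=\udimm A$.
\begin{enumerate}
\item[(i)] For $\eps>0$, an interval of length $L\geq1$ contains $\ll_\eps L^{\alpha+\eps}$ elements of $A$.
\item[(ii)] Suppose $0<\gamma<\alpha$ or $\gamma=0$. For each $N\geq1$ there is a probability measure on $A_N$ that gives mass $\ll(L/N)^\gamma$ to every interval of length $L\geq1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call $[ir^j,(i+1)r^j)$, with $i\in\Z$ and $j\in\Nz$, an $r$-adic interval. Reduction modulo $r^j$ is injective on it, so by \eqref{eq:inv} it contains at most $|A_{r^j}|$ elements of $A$. Any interval of length $L\geq1$ is covered by two $r$-adic intervals of length at most $rL$. This proves (i).

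In (ii) we may assume $0<\gamma<\alpha$. Let $r^n\leq N<r^{n+1}$. The sequence $c_k=r^{-\gamma k}|A_{r^k}|$ is unbounded, so there is $k\geq n$ with $c_k=\max_{j\leq k}c_j$. Push the uniform probability measure on $A_{r^k}$ forward by $a\mapsto\lfloor a/r^{k-n}\rfloor$. The image is supported on $A_{r^n}\subseteq A_N$. For $j\leq n$, it gives an $r$-adic interval of length $r^j$ mass at most $|A_{r^{j+k-n}}|/|A_{r^k}|\leq r^{\gamma(j-n)}$. For $j>n$ the bound $r^{\gamma(j-n)}$ is trivial. An interval of length $L\geq1$ therefore has mass at most $2(r^2L/N)^\gamma$.
\end{proof}

This recovers the facts we need from \cite[Section 3.2]{GMR}, whose real prototype is \cite[Proposition III.1]{Fur67}.

\begin{corollary}\label{cor:dim}
The four dimensions of $A$ coincide, as do those of $B$, and all four dimensions of $E$ equal $\dim A+\dim B$.
\end{corollary}

\begin{proof}
Since $\HC^\gamma(F)\leq|F|$, each of the four dimensions lies between $\ldimh$ and $\udimm$. Let $\gamma$ be as in Lemma~\ref{lem:reg}(ii). If balls of diameters $\delta_i\geq1$ cover $A_N$, then their masses add up to at least $1$, so $\sum_i\delta_i^\gamma\gg N^\gamma$. Hence $\ldimh A\geq\udimm A$, and likewise for $B$. The same reasoning with the product of the measures on $A_N$ and $B_N$ gives $\ldimh E\geq\udimm A+\udimm B$. Finally, $\udimm E\leq\udimm A+\udimm B$ because $|E_N|=|A_N||B_N|$.
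\end{proof}

\section{Thin subsets of a product of invariant sets}\label{sec:core}

\subsection{Two counting lemmas}

The first lemma says that the strip through a given point has the right size on average.

\begin{lemma}\label{lem:average}
For $K\geq1$, $\eps>0$, $N\geq1$, and $v\in E_N$,
\[
\int_{-K}^K\big|\{v'\in E_N:\ |\Pi_t(v-v')|\leq K\}\big|\,dt\ \ll_{K,\eps}\ N^{\og+\eps}.
\]
\end{lemma}

\begin{proof}
Write $v-v'=(x,y)$. The set of $t\in[-K,K]$ with $|x+ty|\leq K$ has length at most $2K/\max(1,|y|)$, and it is empty unless $|x|\leq K(1+|y|)$. So $v'$ contributes $\ll_K(1+|v-v'|)^{-1}$ to the integral. By Lemma~\ref{lem:reg}(i), there are $\ll_\eps2^{k(d+\eps)}$ points $v'\in E$ with $2^k\leq1+|v-v'|<2^{k+1}$. Since $d-1\leq\og$, the integral is
\[
\ll_{K,\eps}\sum_{1\leq2^k\leq3N}2^{k(\og+\eps)}\ll_\eps N^{\og+\eps}.\qedhere
\]
\end{proof}

The second bounds the number of leaves of a tree in terms of its branching.

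\begin{lemma}\label{lem:tree}
Let $q\in\N$, and let $T$ be a finite set of words $z=(z_0,\dots,z_{n-1})$. For $z\in T$, let $p_j(z)$ be the number of values taken by $z'_j$ as $z'$ ranges over the words of $T$ with $z'_i=z_i$ for all $i>j$. Then
\[
|T|^{q+1}\leq\sum_{z\in T}\ \prod_{j=0}^{n-1}p_j(z)^q.
\]
\end{lemma}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. Split $T$ according to the letter $z_{n-1}$ into non-empty classes $T_1,\dots,T_p$, so that $p_{n-1}(z)=p$ for all $z\in T$. By H\"older's inequality, $|T|^{q+1}\leq p^q\sum_i|T_i|^{q+1}$. Now apply the induction hypothesis to each $T_i$, with the letter $z_{n-1}$ removed.
\end{proof}

\subsection{One measure for all thin sets}

For $q\in\N$, put $d_q=d+(q-1)\og$.

\begin{proposition}\label{prop:main}
Let $q\in\N$. For all $K\geq1$, $\eps>0$, and $N\geq1$, there is a measure $\mu$ on $E_N$ such that
\[
\mu(E_N)\ll_{q,K,\eps}N^{d_q+\eps}
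\qquad\text{and}\qquad
|T|^q\leq\mu(T)\ \text{ for every $K$-thin }T\subseteq E_N.
\]
\end{proposition}

\begin{proof}
For $q=1$, take the counting measure. Assume that the statement holds for $q$, for all values of the other parameters. Fix $K$ and $\eps$. We prove it for $q+1$ with $3\eps$ in place of $\eps$, which suffices.

\medskip
\emph{Step 1: an average bound at one scale.}
Let $R>1$ be a power of $r$, to be chosen shortly, and let $D=E_{sR}$. For $v\in D$ and $t\in\R$, define
\[
W(v,t)=\{v'\in D:\ |\Pi_t(v-v')|\leq4K\},\qquad \Phi(t)=\sum_{v\in D}|W(v,t)|^q.
\]
Each of the finitely many conditions $v'\in W(v,t)$ holds on an interval of $t$, so $\Phi$ is a step function.

Let $J=\{t:\ 1/(sK)\leq|t|\leq K\}$. For $t\in J$, every set $W(v,t)$ is $4sK$-thin. The induction hypothesis therefore gives a measure $\nu$ on $D$, \emph{the same for all $t\in J$}, with $\nu(D)\ll_{q,K,\eps}R^{d_q+\eps}$ and
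\[
\Phi(t)\leq\sum_{v\in D}\nu\big(W(v,t)\big)=\sum_{v'\in D}\nu(\{v'\})\,|W(v',t)|\qquad(t\in J).
\]
The equality holds because $v'\in W(v,t)$ if and only if $v\in W(v',t)$. Integrating, and using Lemma~\ref{lem:average} with $4K$ and $sR$ in place of $K$ and $N$, we get
\[
\int_J\Phi(t)\,dt\ \ll_{K,\eps}\ \nu(D)\,R^{\og+\eps}\ \ll_{q,K,\eps}\ R^{d_{q+1}+2\eps}.
\]
The implied constants do not depend on $R$. Substituting $t=\xi s^{-x}$, we can thus fix $R$ so large that
\begin{equation}\label{eq:avg}
\int_0^1\Phi(\xi s^{-x})\,dx\ \leq\ \frac{sK}{\log s}\int_J\Phi(t)\,dt\ <\ R^{d_{q+1}+3\eps}\qquad\text{whenever }1/K\leq|\xi|\leq K.
\end{equation}
Fix also a finite subset $\Gamma$ of $\{t:1/K\leq|t|\leq K\}$ that comes within $1/(sR)$ of every point of that set. Neither $R$ nor $\Gamma$ depends on $N$.

\medskip
\emph{Step 2: definition of the measure.}
The number $\theta=\log R/\log s$ is irrational. For $j\in\Nz$, put
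\[
S_j=s^{\lfloor j\theta\rfloor},\qquad u_j=S_j/R^j=s^{-\{j\theta\}}\in(1/s,1].
\]
Cut each $z=(a,b)\in E$ into blocks of digits $z_j=(a_j,b_j)$ by writing
\[
a=\sum_{j\geq0}a_jR^j,\qquad b=\sum_{j\geq0}b_jS_j,
\]
with integers $0\leq a_j<R$ and $0\leq b_j<S_{j+1}/S_j$. Since $S_{j+1}/S_j<sR$, property \eqref{eq:inv} for $A$ and $B$ shows that $z_j\in D$.

Given $N$, let $n\geq1$ be the least integer with $R^n\geq sN$. Then $R^n\geq S_n>N$, so $z_j=0$ for all $z\in E_N$ and $j\geq n$. We identify $z\in E_N$ with the word $(z_0,\dots,z_{n-1})\in D^n$ and define
\begin{equation}\label{eq:mu}
\mu(\{z\})=\sum_{\xi\in\Gamma}\ \prod_{j=0}^{n-1}|W(z_j,\xi u_j)|^q.
\end{equation}

\medskip
\emph{Step 3: the total mass is small.}
Summing over all of $D^n$ and using the inequality of arithmetic and geometric means,
\[
\mu(E_N)\leq\sum_{\xi\in\Gamma}\ \prod_{j=0}^{n-1}\Phi(\xi u_j)\leq\sum_{\xi\in\Gamma}\bigg(\frac1n\sum_{j=0}^{n-1}\Phi\big(\xi s^{-\{j\theta\}}\big)\bigg)^{n}.
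\]
By \eqref{eq:weyl} and \eqref{eq:avg}, each of these finitely many averages is less than $R^{d_{q+1}+3\eps}$ once $n$ is large. Since $R^n<sRN$, it follows that $\mu(E_N)\ll_{q,K,\eps}N^{d_{q+1}+3\eps}$. The finitely many smaller values of $n$ affect only the constant.

\medskip
\emph{Step 4: thin sets have large mass.}
Let $T\subseteq E_N$ be $K$-thin, with $t$ as in the definition, and choose $\xi\in\Gamma$ with $|t-\xi|\leq1/(sR)$. Let $0\leq j<n$, and suppose that $z,z'\in T$ satisfy $z_i=z'_i$ for all $i>j$. The blocks with index below $j$ contribute less than $R^j$ in absolute value to each coordinate of $z-z'$. Hence
\[
\big|\Pi_t(z-z')-R^j\,\Pi_{tu_j}(z_j-z'_j)\big|\leq(1+K)R^j.
\]
As $|\Pi_t(z-z')|\leq K$, we obtain $|\Pi_{tu_j}(z_j-z'_j)|\leq2K+1$. Replacing $t$ by $\xi$ changes the left side by at most $|t-\xi|\cdot sR\leq1$. Since $2K+2\leq4K$, we conclude that $z'_j\in W(z_j,\xi u_j)$.

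In the notation of Lemma~\ref{lem:tree}, this shows that $p_j(z)\leq|W(z_j,\xi u_j)|$ for all $z\in T$ and $0\leq j<n$. That lemma and \eqref{eq:mu} now give $|T|^{q+1}\leq\mu(T)$, which completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:thin}]
Choose an integer $q\geq3/\eps$, and apply Proposition~\ref{prop:main} with $1$ in place of $\eps$. Since $d\leq2$,
\[
|T|\leq\mu(E_N)^{1/q}\ll_{K,\eps}N^{(d_q+1)/q}\leq N^{\og+3/q}\leq N^{\og+\eps}.\qedhere
\]
\end{proof}

\section{Geometric and additive transversality}\label{sec:trans}

Given a compact set $I\subseteq\R\setminus\{0\}$, fix $K\geq1$ such that
\[
1/|\lambda|\leq K\quad\text{and}\quad1/K\leq|\eta/\lambda|\leq K\qquad\text{for all }\lambda,\eta\in I.
\]

\subsection{Intersections}

\begin{proof}[Proof of Theorem~\ref{thm:int}]
The left side of \eqref{eq:int} is at most the number of $(a,b)\in E_N$ with $\lfloor\lambda a+\tau\rfloor=\lfloor\eta b+\sigma\rfloor$. Each such pair satisfies $|\Pi_{-\eta/\lambda}(a,b)-(\sigma-\tau)/\lambda|\leq K$, so these pairs form a $2K$-thin set. Theorem~\ref{thm:thin}, applied with $\eps/2$, gives \eqref{eq:int} for large $N$.

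The last assertion is trivial if $\lambda\eta=0$. Otherwise, there is $M\geq1$, independent of $N$, such that $\lfloor\lambda a+\tau\rfloor=\lfloor\eta b+\sigma\rfloor\in[0,N)$ forces $a,b<MN$. Apply \eqref{eq:int} with $MN$ in place of $N$.
\end{proof}

\subsection{Sumsets}

\begin{proof}[Proof of Theorem~\ref{thm:sum}]
Put $t=\eta/\lambda$, $\varphi(z)=\lfloor\lambda\Pi_t(z)\rfloor$, and $F=A'\times B'$, so that $\varphi(F)=\lfloor\lambda A'+\eta B'\rfloor$. Each fiber of $\varphi$ in $E_N$ is $K$-thin. By Theorem~\ref{thm:thin}, it has at most $N^{\og+\eps}$ elements when $N$ is large. This proves \eqref{eq:card}.

For \eqref{eq:content}, we claim that every open interval $U$ of length $\delta\geq1$ satisfies
\begin{equation}\label{eq:preimage}
\HC^{\gamma+\og+\eps}\big(E_N\cap\varphi^{-1}U\big)\ll_{K,\gamma,\eps}N^{\og+\eps}\,\delta^\gamma.
\end{equation}
The content is subadditive, so summing \eqref{eq:preimage} over a cover of $\varphi(F)$ and taking the infimum over covers gives \eqref{eq:content}.

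If $\delta>N$, then \eqref{eq:preimage} holds because $E_N$ lies in one ball of diameter $3N$. Suppose $\delta\leq N$. Choose a power $P$ of $r$ in $[\delta,r\delta)$ and a power $Q$ of $s$ in $[\delta,s\delta)$, so that $1/r<Q/P<s$. By \eqref{eq:inv}, the map $\psi(a,b)=(\lfloor a/P\rfloor,\lfloor b/Q\rfloor)$ sends $E_N$ into $E_{N/\delta}$. If $z,z'\in E_N\cap\varphi^{-1}U$, then $|\Pi_t(z-z')|\leq K(\delta+1)\leq2KP$, and so
\[
\big|\Pi_{tQ/P}\big(\psi(z)-\psi(z')\big)\big|\leq\frac{|\Pi_t(z-z')|+P+KQ}{P}\leq(s+3)K.
\]
Thus $\psi(E_N\cap\varphi^{-1}U)$ is a $2rsK$-thin subset of $E_{N/\delta}$. By Theorem~\ref{thm:thin}, it has $\ll_{K,\eps}(N/\delta)^{\og+\eps}$ elements. Each fiber of $\psi$ lies in an open ball of diameter $(r+s)\delta$, and \eqref{eq:preimage} follows.

Finally, fix $\lambda,\eta>0$, and let $A'\subseteq A$ and $B'\subseteq B$ be arbitrary. There is $M\geq1$ such that
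\[
\varphi(F_N)\subseteq\varphi(F)_{MN}\qquad\text{and}\qquad\varphi(F)_N\subseteq\varphi(F_{MN})\qquad\text{for all }N\geq1.
\]
Let $m_\gamma$ denote cardinality if $\dim$ is a mass dimension, and $\HC^\gamma$ otherwise. In both cases $m_\gamma(\varphi(G))\ll_{\lambda,\eta,\gamma}m_\gamma(G)$ for finite $G\subseteq\Z^2$, because $\varphi$ maps a ball of diameter $\delta\geq1$ into an open interval of length $(\lambda+\eta+2)\delta$. Combining the first inclusion with \eqref{eq:card} or \eqref{eq:content}, and the second with this remark, we find that for large $N$,
\[
\frac{m_\gamma(\varphi(F)_{MN})}{(MN)^\gamma}\gg\frac{m_{\gamma+\og+\eps}(F_N)}{N^{\gamma+\og+\eps}}
\qquad\text{and}\qquad
\frac{m_\gamma(\varphi(F)_N)}{N^\gamma}\ll\frac{m_\gamma(F_{MN})}{(MN)^\gamma},
\]
with constants independent of $N$. These hold for all $\gamma\geq0$ and $\eps>0$, so Definition~\ref{def:dim} gives $\dim F-\og\leq\dim\varphi(F)\leq\dim F$. A subset of $\Z$ has dimension at most $1$, and \eqref{eq:dims} follows. The last sentence of the theorem holds because $\dim E=d$ by Corollary~\ref{cor:dim}, $d-\og=\min(1,d)$, and $\og=0$ when $d\leq1$.
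\end{proof}

\subsection{Intersections in the reals}

The following is not needed above. We include it because it contains the theorem proved in \cite{Aus}, and so allows the two arguments to be compared directly. For bounded subsets of $\R$, the symbol $\udimm$ denotes the upper Minkowski dimension.

\begin{corollary}[Shmerkin \cite{Shm}, Wu \cite{Wu}]
Let $X,Y\subseteq[0,1]$ be non-empty closed sets that are mapped into themselves by $x\mapsto\{rx\}$ and $y\mapsto\{sy\}$, respectively. For all $\eta\neq0$ and $\sigma\in\R$,
\[
\udimm\big(X\cap(\eta Y+\sigma)\big)\leq\max(0,\dimh X+\dimh Y-1).
\]
\end{corollary}

\begin{proof}
The Hausdorff and Minkowski dimensions of such sets agree \cite[Proposition III.1]{Fur67}. Discard the point $1$ from $X$ and $Y$; this affects neither the invariance nor any of the dimensions. Put $A=\bigcup_{k\geq0}\lfloor r^kX\rfloor$ and $B=\bigcup_{k\geq0}\lfloor s^kY\rfloor$. The elements of $A$ are the integers spelled by blocks of consecutive digits of points of $X$. Hence $A$ is $\times r$-invariant and $A_{r^k}=\bigcup_{j\leq k}\lfloor r^jX\rfloor$. It follows that $|\lfloor r^kX\rfloor|\leq|A_{r^k}|\leq(k+1)|\lfloor r^kX\rfloor|$, so $\dim A=\dimh X$. Likewise, $B$ is $\times s$-invariant and $\dim B=\dimh Y$.

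Given $k$, choose $\ell$ with $s^\ell\leq r^k<s^{\ell+1}$, and put $t=-\eta r^k/s^\ell$. If $x\in X$, $y\in Y$, and $x=\eta y+\sigma$, then $z=(\lfloor r^kx\rfloor,\lfloor s^\ell y\rfloor)$ lies in $E_{r^k}$ and satisfies $|\Pi_t(z)-r^k\sigma|\leq1+s|\eta|$. These points $z$ form a $K'$-thin set, with $K'$ depending only on $s$ and $\eta$. By Theorem~\ref{thm:thin}, the set $X\cap(\eta Y+\sigma)$ is covered by $\ll_{\eta,\eps}r^{k(\og+\eps)}$ intervals of length $r^{-k}$.
\end{proof}

\section{Open directions}\label{sec:open}

\subsection{The size of the error term}

Each step of the induction chooses its scale $R$ in terms of the constant from the previous step, and we have made no attempt to track these constants.

\begin{question}
Can the factor $N^\eps$ in Theorem~\ref{thm:thin} be replaced by a power of $\log(2N)$?
\end{question}

\subsection{Non-homogeneous Cantor sets}

The product in \eqref{eq:mu} can be summed one block at a time because the slope $\xi u_j$ depends on $j$ and not on the digits of $z$. This fails for self-similar sets with unequal contraction ratios. For those, Shmerkin and Usuki \cite{SU} have proved a slicing theorem under a Diophantine hypothesis.

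\begin{question}
Is there a version of Proposition~\ref{prop:main}, with a similarly elementary proof, for products of non-homogeneous self-similar sets?
\end{question}

{\small
\begin{thebibliography}{GSSY16}

\bibitem[Aus22]{Aus} T.~Austin, A new dynamical proof of the Shmerkin--Wu theorem, \emph{J. Mod. Dyn.} 18 (2022), 1--11.

\bibitem[BY21]{BY} S.~A.~Burrell and H.~Yu, Digit expansions of numbers in different bases, \emph{J. Number Theory} 226 (2021), 284--306.

\bibitem[Erd79]{Erd} P.~Erd\H{o}s, Some unconventional problems in number theory, \emph{Math. Mag.} 52 (1979), 67--70.

\bibitem[Fur67]{Fur67} H.~Furstenberg, Disjointness in ergodic theory, minimal sets, and a problem in Diophantine approximation, \emph{Math. Systems Theory} 1 (1967), 1--49.

\bibitem[Fur70]{Fur70} H.~Furstenberg, Intersections of Cantor sets and transversality of semigroups, in \emph{Problems in Analysis}, Princeton Univ. Press, 1970, 41--59.

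\bibitem[GSSY16]{GSSY} D.~Galicer, S.~Saglietti, P.~Shmerkin, and A.~Yavicoli, $L^q$ dimensions and projections of random measures, \emph{Nonlinearity} 29 (2016); arXiv:1504.04893.

\bibitem[GMR23]{GMR2} D.~Glasscock, J.~Moreira, and F.~K.~Richter, A combinatorial proof of a sumset conjecture of Furstenberg, \emph{Combinatorica} 43 (2023); arXiv:2107.10605.

\bibitem[GMR24]{GMR} D.~Glasscock, J.~Moreira, and F.~K.~Richter, Additive and geometric transversality of fractal sets in the integers, \emph{J. Lond. Math. Soc.} (2) 109 (2024); first posted on arXiv in July 2020.

\bibitem[HS12]{HS} M.~Hochman and P.~Shmerkin, Local entropy averages and projections of fractal measures, \emph{Ann. of Math.} (2) 175 (2012), 1001--1059.

\bibitem[Kau68]{Kau} R.~Kaufman, On Hausdorff dimension of projections, \emph{Mathematika} 15 (1968), 153--155.

\bibitem[NPS12]{NPS} F.~Nazarov, Y.~Peres, and P.~Shmerkin, Convolutions of Cantor measures without resonance, \emph{Israel J. Math.} 187 (2012), 93--116.

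\bibitem[PSh09]{PSh} Y.~Peres and P.~Shmerkin, Resonance between Cantor sets, \emph{Ergodic Theory Dynam. Systems} 29 (2009), 201--221.

\bibitem[PSo00]{PSo} Y.~Peres and B.~Solomyak, Existence of $L^q$ dimensions and entropy dimension for self-conformal measures, \emph{Indiana Univ. Math. J.} 49 (2000), 1603--1621.

\bibitem[Shm19]{Shm} P.~Shmerkin, On Furstenberg's intersection conjecture, self-similar measures, and the $L^q$ norms of convolutions, \emph{Ann. of Math.} (2) 189 (2019), 319--391.

\bibitem[SU26]{SU} P.~Shmerkin and S.~Usuki, Markov-driven self-similar measures and non-homogeneous slicing, preprint (2026), arXiv:2611.00962.

\bibitem[Wey16]{Weyl} H.~Weyl, \"Uber die Gleichverteilung von Zahlen mod.\ Eins, \emph{Math. Ann.} 77 (1916), 313--352.

\bibitem[Wu19]{Wu} M.~Wu, A proof of Furstenberg's conjecture on the intersections of $\times p$- and $\times q$-invariant sets, \emph{Ann. of Math.} (2) 189 (2019), 707--751.

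\bibitem[Yu21]{Yu} H.~Yu, An improvement on Furstenberg's intersection problem, \emph{Trans. Amer. Math. Soc.} 374 (2021); arXiv:1811.11073.

\end{thebibliography}
}

\end{document}
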